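\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
\title[Jet differentials and nonnegative Ricci curvature]{Jet differentials and complete K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bloch--Ochiai theorem and the vanishing theorem for jet differentials to holomorphic maps from any complete K\"ahler manifold with nonnegative Ricci curvature. We also show that a quasi-projective manifold carrying such a metric is special, and that its quasi-Albanese morphism is a fibration.
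\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold with nonnegative Ricci curvature, holomorphic one-forms are parallel. The Albanese map is a surjective submersion by Lichnerowicz \cite{Lic71}, and the fundamental group is virtually abelian by Cheeger and Gromoll \cite{ChG71}. The complete noncompact case is different. Collins and Guenancia \cite{CG25} showed that, on a quasi-projective manifold with a complete Ricci-flat K\"ahler metric, the Bochner principle can fail and the quasi-Albanese morphism need not be locally trivial. Yau's problem of deciding which quasi-projective manifolds carry such metrics remains open in general (see \cite{TY90} and \cite[Section 3.2]{Gue26}). Obstructions are hard to find because the metric is not tied to the algebraic structure: a regular function may grow arbitrarily fast in terms of the distance.

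Throughout this note, \emph{$(M,\omega)$ is a connected complete K\"ahler manifold with nonnegative Ricci curvature}. We assume nothing about its sectional curvature, volume growth or topology. By Yau's Schwarz lemma \cite{Yau78}, $M$ behaves like $\Cc$ with respect to negatively curved targets. We ask whether $M$ also satisfies the degeneracy theorems for entire curves whose proofs need higher derivatives. We show that it does for those which follow from global jet differentials, and we derive obstructions for Yau's problem.

A quasi-abelian variety is an extension of an abelian variety by an algebraic torus. Every smooth quasi-projective variety $U$ has a universal morphism $\alpha:U\to G$ to a quasi-abelian variety, called its quasi-Albanese morphism \cite{Iit76,Fuj}. The basic result on entire curves in such varieties is the Bloch--Ochiai theorem.

\begin{thm}[{\cite{Blo26,Och77,Kaw80,GG80,Nog81}}]\label{thm:classical}
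The Zariski closure of the image of a holomorphic map from $\Cc$ to a quasi-abelian variety is a translate of a quasi-abelian subvariety.
\end{thm}

Our first theorem replaces $\Cc$ by $M$.

\begin{thm}\label{thm:Bloch}
Let $f:M\to G$ be a holomorphic map to a quasi-abelian variety. Then the Zariski closure of $f(M)$ is a translate of a quasi-abelian subvariety.
\end{thm}

We next consider the case where $M$ itself is algebraic. By a log pair $(X,D)$ we mean a smooth projective variety with a reduced simple normal crossing divisor, possibly zero. Following Campana \cite{Cam04,Cam11}, the variety $U=X\setminus D$ is \emph{special} if there is no dominant rational map $\phi:X\dashrightarrow Y$ with $p=\dim Y>0$ such that the saturation of $\phi^*K_Y$ in $\Omega^p_X(\log D)$ has Iitaka dimension $p$.

\begin{thm}\label{thm:special}
Let $U$ be a smooth quasi-projective variety which carries a complete K\"ahler metric with nonnegative Ricci curvature.
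\begin{enumerate}
\item $U$ is special.
\item The quasi-Albanese morphism of $U$ is dominant, and its general fibers are irreducible.
\item $\pi_1(U)$ is virtually nilpotent of class at most two.
\end{enumerate}
\end{thm}

Part (3) combines (1) with a recent theorem of Jiang and Li \cite{JL26}. It has no Riemannian analogue, since every finitely generated torsion-free nilpotent group is the fundamental group of a complete manifold with positive Ricci curvature \cite{Wei88}. Part (1) excludes some varieties diffeomorphic to Euclidean space (see Example \ref{exa}).

Theorem \ref{thm:classical} is proved by differentiating the curve many times and applying the logarithmic derivative lemma. On $M$ this is not available. There need not be any holomorphic vector fields, and the Bochner formulas for higher covariant derivatives involve the full curvature tensor, on which we have no bound. Our main technical result shows that the Ricci curvature is nevertheless enough. Let $E_{k,m}(X,D)$ be the Green--Griffiths bundle of logarithmic jet differentials of order $k$ and weight $m$. We say that a meromorphic map $f:M\dashrightarrow X$ \emph{omits} $D$ if, outside an analytic subset of codimension at least two, it is holomorphic with values in $X\setminus D$.

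\begin{thm}\label{thm:vanishing}
Let $(X,D)$ be a log pair, let $A$ be an ample line bundle on $X$, and let
\[P\in H^0(X,E_{k,m}(X,D)\otimes A^{-1}),\qquad k,m\geq1.\]
Then $f^*P=0$ for every meromorphic map $f:M\dashrightarrow X$ which omits $D$. That is, $P$ vanishes on the $k$-jet of $f\circ\gamma$ for every germ of holomorphic curve $\gamma$ in the locus where $f$ is holomorphic.
\end{thm}

For $M=\Cc$, this is the fundamental vanishing theorem of Green--Griffiths, Demailly and Siu--Yeung \cite{GG80,Dem97,SY97}; see also \cite{DL01}. It has the following consequences.

\begin{cor}\label{cor:Liouville}\leavevmode
\begin{enumerate}
\item If nowhere vanishing holomorphic functions $u_1,\dots,u_s$ on $M$ satisfy $u_1+\cdots+u_s=1$, then one of them is constant.
\item A holomorphic map $M\to\Pp^n$ which omits $2n+1$ hyperplanes in general position is constant.
\item Let $H\subset\Pp^n$, $n\geq2$, be a general hypersurface whose degree is sufficiently large in terms of $n$. Then every holomorphic map from $M$ to $H$ or to $\Pp^n\setminus H$ is constant.
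\end{enumerate}
\end{cor}

A smooth hypersurface of dimension at least two has no symmetric differentials \cite{Sak79}. It therefore has no Hermitian metric of negative bisectional curvature, and Yau's Schwarz lemma does not apply to it.

We also obtain a metric counterpart of Shokurov's inequality (cf. \cite{BMSZ18,Zhu25}). The complexity of a log pair is $c(X,D)=\dim X+\rho_D-r_D$, where $r_D$ is the number of components of $D$ and $\rho_D$ is the rank of the subgroup they generate in the N\'eron--Severi group. Put $q(X)=h^1(X,\Oo_X)$.

\begin{cor}\label{cor:complexity}
Let $(X,D)$ be a log pair. If there is a holomorphic map $M\to X\setminus D$ with Zariski dense image, then
\[c(X,D)\geq q(X).\]
If $X\setminus D$ itself carries a complete K\"ahler metric with nonnegative Ricci curvature and $c(X,D)=0$, then its quasi-Albanese morphism is a birational morphism to $(\Cc^*)^{\dim X}$.
\end{cor}

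For entire curves, this inequality is due to Noguchi and Winkelmann \cite{NW02}.

The closest earlier results for maps from $M$ are the Schwarz lemmas of Yau, Royden, Mok--Yau and Ni \cite{Yau78,Roy80,MY83,Ni21}, and the second main theorems of Atsuji \cite{Ats08} and Dong \cite{Don}. They use first derivatives, and they require either a curvature condition on the target or a map of maximal rank. To our knowledge, Theorems \ref{thm:Bloch} and \ref{thm:vanishing} were not known for general $M$. Campana \cite{Cam04}, extending Kobayashi--Ochiai \cite{KO75}, proved that projective manifolds dominated by $\Cc^n$ are special. Cadorel, Deng and Yamanoi \cite{CDY} studied the quasi-Albanese morphisms of special varieties. Our proofs use the singular weights of Carlson--Griffiths \cite{CaG72}, in conical form, and Grassmannian versions of the Demailly--Semple tower, which Pacienza and Rousseau \cite{PR11} introduced for maps from $\Cc^p$. The new ingredient is Proposition \ref{prop:estimate}. It bounds the leading term of $f^*P$ by the \emph{first} derivative of a lift of $f$ to such a tower.

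We obtain only necessary conditions in Yau's problem. We also do not decide whether Corollary \ref{cor:Liouville}(3) extends to all Kobayashi hyperbolic projective varieties.

Section 2 contains a Schwarz lemma for tensors and the construction of the towers. The theorems and their corollaries are proved in Section 3.

\section{Preparations}

All varieties are defined over $\Cc$. We write $\Omega_M$ for the holomorphic cotangent bundle of $M$ and put $\Delta=\tr_\omega\ddb$. Since $\omega$ is K\"ahler, $\Delta$ is a positive multiple of the Riemannian Laplacian. The letters $C$ and $c$ denote positive constants which do not depend on the point of $M$ and may change from line to line.

An open subset $M^0\subset M$ is called \emph{big} if its complement is analytic of codimension at least two. A meromorphic map from $M$ to a projective variety is holomorphic on a big open subset. Holomorphic tensors on a big open subset extend to $M$ by Hartogs' theorem, and meromorphic maps to projective varieties extend by Levi's theorem.

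Let $(Y,B)$ be a log pair. For a holomorphic map $g$ from an open subset of $M$ to $Y\setminus B$, we denote by $|dg|$ the norm of its differential with respect to $\omega$ and a fixed Hermitian metric on $T_Y(-\log B)$. Since $Y$ is compact, the choice of this metric, or of a metric on a line bundle on $Y$, only affects constants.

\subsection{Logarithmic jets}

We refer to \cite{Nog86,DL01}. Let $(X,D)$ be a log pair, and let $z_1,\dots,z_n$ be local coordinates with $D=(z_1\cdots z_s=0)$. A local section of $E_{k,m}(X,D)$ is a polynomial with holomorphic coefficients in
\[d^j\log z_a\quad(a\leq s),\qquad d^jz_a\quad(a>s),\qquad 1\leq j\leq k,\]
which is homogeneous of weight $m$ when $d^j$ has weight $j$. It is evaluated on a germ of curve in $X\setminus D$ by reading $d^j$ as the $j$-th derivative at $0$. The variety
\[J_k(X,D)=\Spec_X\bigoplus_{m\geq0}E_{k,m}(X,D)\]
restricts over $X\setminus D$ to the usual space of $k$-jets of curves. If $\eta$ is a logarithmic one-form and $1\leq j\leq k$, then $\gamma\mapsto(\eta(\gamma'))^{(j-1)}(0)$ is a global section of $E_{k,j}(X,D)$. We denote it by $d^{j-1}\eta$.

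We write $j_k(\gamma)$ for the $k$-jet of a germ $\gamma$. For a subvariety or a locally closed submanifold $S$, we write $J_kS$ for the set of jets $j_k(\gamma)$ such that $h\circ\gamma=O(t^{k+1})$ for all local equations $h$ of $S$.

\subsection{A Schwarz lemma for tensors}

The following maximum principle is standard (cf. \cite{CY75,Yau78}).

\begin{lem}\label{lem:max}
Let $w\geq0$ be a continuous function on $M$. Assume that, on the open set $\{w>0\}$, it is smooth and satisfies $\Delta\log w\geq cw$. Then $w=0$.
\end{lem}

\begin{proof}
Suppose that $w(o)>0$, and let $r$ be the distance from $o$. On the closed ball of radius $R$ about $o$, the function $F=(R^2-r^2)^2w$ attains its maximum at a point $x$ with $r(x)<R$ and $w(x)>0$. By Calabi's trick \cite{Cal58}, we may assume that $r^2$ is smooth near $x$. The Laplacian comparison theorem gives $\Delta r^2\leq C$, where $C$ depends only on $\dim M$. Hence, at $x$,
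\[0\geq\Delta\log F\geq cw-\frac{CR^2}{(R^2-r^2)^2}.\]
Thus $R^4w(o)\leq F(x)\leq CR^2$. Letting $R\to\infty$ gives a contradiction.
\end{proof}

\begin{prop}\label{prop:Schwarz}
Let $(Y,B)$ be a log pair and let $L$ be a line bundle on $Y$. Let $M^0\subset M$ be a big open subset, and let $g:M^0\to Y$ be a holomorphic map with $g(M^0)\not\subset B$. Assume that either
\begin{itemize}
\item $L$ is ample, or
\item $L$ is big and $g$ has Zariski dense image.
\end{itemize}
Let $N\geq1$, and let $\sigma:g^*L\to\Omega_M^{\otimes N}$ be a holomorphic homomorphism on $M^0$ such that
\[|\sigma|\leq C|dg|^N\quad\text{on }M^0\setminus g^{-1}B.\]
Then $\sigma=0$.
\end{prop}

\begin{proof}
Suppose that $\sigma\neq0$. Let $s_i$ be the canonical sections of the components $B_i$ of $B$, and put $s_B=\prod_is_i$. Choose metrics on the $\Oo_Y(B_i)$ with $|s_i|\leq1$, and let $\theta_i$ be their curvature forms.

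Step 1. In both cases, there is an integer $b\geq1$ with $L^b\cong A\otimes\Oo_Y(B+E)$, where $A$ is very ample and $E$ is an effective divisor not containing $g(M^0)$. We compose $\sigma^{\otimes b}$ with the inclusion $A\to L^b$ and replace $N$ by $bN$. This gives a nonzero homomorphism $\sigma':g^*A\to\Omega_M^{\otimes N}$ which vanishes on $g^{-1}B$ and satisfies
\begin{equation}\label{eq:bound}
|\sigma'|^2\leq C\,|s_B\circ g|^2\,|dg|^{2N}\quad\text{on }M^0\setminus g^{-1}B.
\end{equation}

Let $a_0,\dots,a_e$ be a basis of $H^0(Y,A)$. Give $A$ the Fubini--Study metric with $\sum_j|a_j|^2=1$, and let $\theta>0$ be its curvature form. The tensors $\tau_j=\sigma'(g^*a_j)$ extend holomorphically to $M$. Hence
\[v=\sum_j|\tau_j|^2\]
is a smooth function on $M$ which equals $|\sigma'|^2$ on $M^0$.

We claim that $g$ extends holomorphically to $\{v>0\}$ and maps this set into $Y\setminus B$. Let $v(x)>0$. In local coordinates, some component $\tau_j^\nu$ of some $\tau_j$ is nonzero at $x$. Then $[\tau_0^\nu:\cdots:\tau_e^\nu]$ extends $g$ to a neighborhood of $x$. If $g(x)\in B$, then $g^{-1}B$ is a divisor through $x$. Its intersection with $M^0$ is dense in it, and $v$ vanishes on this intersection. This contradicts $v(x)>0$.

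Step 2. Put $\delta=1/N$ and $\chi=\epsilon\sum_i|s_i|^{2\delta}$. This is a bounded function, smooth on $Y\setminus B$. Put $\beta_i=\sqrt{-1}\,\partial\log|s_i|^2\wedge\bar\partial\log|s_i|^2$. On $Y\setminus B$ we have
\[\ddb|s_i|^{2\delta}=|s_i|^{2\delta}(\delta^2\beta_i-\delta\theta_i).\]
For sufficiently small $\epsilon>0$, it follows that
\begin{equation}\label{eq:cone}
\theta+\ddb\chi\geq\frac12\theta+\epsilon\delta^2\sum_i|s_i|^{2\delta}\beta_i\geq c\,|s_B|^{2\delta}\Big(\theta+\sum_i\beta_i\Big).
\end{equation}
If $z_i$ is a local equation of $B_i$, then $\partial\log|s_i|^2-dz_i/z_i$ is smooth. Hence $\theta+\sum_i\beta_i$ extends to a positive definite Hermitian form on $T_Y(-\log B)$.

Step 3. A nowhere vanishing holomorphic section $s$ of a Hermitian vector bundle with curvature $\Theta$ satisfies
\[\ddb\log|s|^2\geq-\langle\sqrt{-1}\,\Theta s,s\rangle/|s|^2.\]
The trace with respect to $\omega$ of the curvature of $T_M$ is the Ricci endomorphism. So the corresponding trace for $\Omega_M^{\otimes N}$ is negative semidefinite. Applying this to the section $\sigma'$ of $\Omega_M^{\otimes N}\otimes g^*A^{-1}$, we get $\Delta\log v\geq\tr_\omega g^*\theta$ on $M^0\cap\{v>0\}$.

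Define $w=(v\,e^{\chi\circ g})^{1/N}$ on $\{v>0\}$, and $w=0$ elsewhere. By Step 1, $w$ is continuous on $M$ and smooth where it is positive. By (\ref{eq:cone}) and (\ref{eq:bound}),
\[N\Delta\log w\geq\tr_\omega g^*(\theta+\ddb\chi)\geq c\,|s_B\circ g|^{2/N}|dg|^2\geq cw\]
on $M^0\cap\{w>0\}$, and hence on $\{w>0\}$ by continuity. Lemma \ref{lem:max} gives $w=0$, a contradiction.
\end{proof}

\subsection{Grassmannian towers}\label{sec:tower}

Let $(X,D)$ be a log pair and let $1\leq p\leq\dim X$. We define log pairs $(X_j,D_j)$ and subbundles $V_j\subset T_{X_j}(-\log D_j)$, starting from $(X_0,D_0)=(X,D)$ and $V_0=T_X(-\log D)$. For $j\geq1$:
\begin{itemize}
\item $\pi_j:X_j\to X_{j-1}$ is the Grassmann bundle of $p$-dimensional subspaces of $V_{j-1}$, and $D_j=\pi_j^{-1}D_{j-1}$;
\item $F_j\subset\pi_j^*V_{j-1}$ is the tautological subbundle of rank $p$;
\item $V_j$ is the preimage of $F_j$ under the surjection $T_{X_j}(-\log D_j)\to\pi_j^*T_{X_{j-1}}(-\log D_{j-1})$.
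\end{itemize}
We omit pullbacks from the notation. For $1\leq j\leq k$, the differential of $X_k\to X_{j-1}$ maps $V_k$ into $F_j$. Each $\det F_j^\vee$ is $\pi_j$-ample. So if $A$ is ample on $X$, there are positive integers $b_0,\dots,b_k$ such that
\begin{equation}\label{eq:ample}
A^{b_0}\otimes\bigotimes_{j=1}^k(\det F_j^\vee)^{b_j}\quad\text{is ample on }X_k.
\end{equation}

Let $S\subset X\setminus D$ be a locally closed complex submanifold of dimension $p$. The inclusion $\iota_0$ has lifts $\iota_j:S\to X_j$, defined by $\iota_j(s)=[d\iota_{j-1}(T_sS)]$. By induction, each $\iota_j$ is an embedding tangent to $V_j$. Fix $k\geq1$ and let $\pi:X_k\to X$ be the projection.

\begin{lem}\label{lem:contact}
Let $s\in S$ and $y=\iota_k(s)$. Let $h$ be a holomorphic function near $s$ which vanishes on $S$. If $0\leq j\leq k$ and $e_1,\dots,e_j$ are sections of $V_k$ near $y$, then
\[(e_1\cdots e_j(h\circ\pi))(y)=0.\]
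\end{lem}

\begin{proof}
Let $I_j\subset\Oo_{X_k,y}$ be the ideal generated by the germs of holomorphic functions on $X_j$ at $\iota_j(s)$ which vanish on $\iota_j(S)$. Then $h\circ\pi\in I_0\subset I_1\subset\cdots\subset I_k$, and all elements of $I_k$ vanish at $y$. It suffices to show that $e(I_{j-1})\subset I_j$ for every section $e$ of $V_k$ and $1\leq j\leq k$.

By the Leibniz rule, we need only check this on a generator $u$, defined on $X_{j-1}$. The differential $du$ induces a local section of $F_j^\vee$ on $X_j$. This section vanishes along $\iota_j(S)$, because there $F_j$ is the tangent bundle of $\iota_{j-1}(S)$. Hence its components in a local frame lie in $I_j$. Since $e$ projects to a section of $F_j$, we get $e(u)\in I_j$.
\end{proof}

Now let $f:M\dashrightarrow X$ be a meromorphic map which omits $D$ and has generic rank $p$. Let $M'$ be the dense open subset where $f$ is holomorphic of rank $p$ with values in $X\setminus D$. Near each point of $M'$, the map $f$ is a submersion onto a submanifold $S$ as above. The maps $\iota_j\circ f$ glue to holomorphic maps
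\[f_j:M'\to X_j,\qquad f_0=f,\qquad f_j(x)=[df_{j-1}(T_xM)].\]
In local frames, the Pl\"ucker coordinates of $f_j$ are $p\times p$ minors of $df_{j-1}$. By induction and Levi's theorem, each $f_j$ extends to a meromorphic map on $M$. Hence there is a big open subset $M^0$ on which $f_k$ is holomorphic with values in $X_k\setminus D_k$.

Let $1\leq j\leq k$. By continuity, $df_{j-1}$ maps $T_M$ into $f_j^*F_j$ on all of $M^0$, and it is generically surjective. Its $p$-th exterior power gives a nonzero holomorphic homomorphism
\begin{equation}\label{eq:jac}
\lambda_j:f_k^*\det F_j^\vee\to\Omega_M^p\subset\Omega_M^{\otimes p},\qquad|\lambda_j|\leq C|df_{j-1}|^p\leq C|df_k|^p.
\end{equation}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm:vanishing}}

\begin{prop}\label{prop:estimate}
Let $f$ and $P$ be as in Theorem \ref{thm:vanishing}, and assume that $f^*P\neq0$. Let $p\geq1$ be the generic rank of $f$, and let $f_k:M^0\to X_k$ be the lift constructed in Section \ref{sec:tower}. Then there are an integer $l\geq1$ and a nonzero holomorphic homomorphism $\tau:f^*A\to\Omega_M^{\otimes l}$ on $M^0$ such that
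\[|\tau|\leq C|df_k|^l.\]
\end{prop}

\begin{proof}
Step 1. We define the tensor. In local coordinates on $M^0$, the jet differential $f^*P$ is a polynomial in the derivatives $\gamma',\dots,\gamma^{(k)}$ with holomorphic coefficients. It has no constant term, since $m\geq1$. We grade such polynomials by their ordinary degree, in which every $\gamma^{(j)}$ has degree one. For a change of coordinates $\varphi$, we have
\[(\varphi\circ\gamma)^{(j)}=d\varphi(\gamma^{(j)})+(\text{terms of degree at least two}).\]
Hence the lowest degree $l\geq1$ which occurs in $f^*P$ is independent of the coordinates. Since $M^0$ is connected, it is the same in all charts. The parts of degree $l$ glue to a nonzero holomorphic section
\[T\in H^0\big(M^0,\Sym^l(\Omega_M^{\oplus k})\otimes f^*A^{-1}\big).\]
The bundle $\Sym^l(\Omega_M^{\oplus k})$ embeds naturally in a direct sum of copies of $\Omega_M^{\otimes l}$. Let $\tau$ be a nonzero component of $T$. By continuity, it suffices to prove that $|T|\leq C|df_k|^l$ on $M^0\cap M'$.

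Step 2. We construct polynomials on $X_k$ which do not depend on $f$. Every point of $X_k$ has a neighborhood $O'$ with the following two properties:
\begin{itemize}
\item $\pi(O')$ lies in a coordinate chart of $(X,D)$ on which $A$ is trivialized;
\item there are sections $e_1,\dots,e_p$ of $V_k$ on $O'$ whose images $\bar e_1,\dots,\bar e_p$ form a frame of $F_k$.
\end{itemize}
By compactness, $X_k$ is covered by finitely many open sets $O$, each relatively compact in such an $O'$. Fix one of them.

For $y\in O'\setminus D_k$ and $u=(u_1,\dots,u_k)\in(\Cc^p)^k$, let $\gamma_{y,u}$ be the germ of the solution of
\begin{equation}\label{eq:ode}
\gamma'(t)=\sum_{i=1}^p\Big(\sum_{j=1}^ku_j^i\frac{t^{j-1}}{(j-1)!}\Big)e_i(\gamma(t)),\qquad\gamma(0)=y.
\end{equation}
Let $h$ be a holomorphic function near $y$ and let $1\leq j\leq k$. By induction on $j$,
\begin{equation}\label{eq:derivative}
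(h\circ\gamma_{y,u})^{(j)}(0)=\sum_iu_j^i\,(e_ih)(y)+\sum_{r=2}^j\ \sum_{i_1,\dots,i_r}R_j^{i_1\cdots i_r}(u)\,(e_{i_1}\cdots e_{i_r}h)(y),
\end{equation}
where the $R_j^{i_1\cdots i_r}$ are universal homogeneous polynomials of degree $r$. Put
\[Q(y,u)=P\big(j_k(\pi\circ\gamma_{y,u})\big).\]
The $e_i$ are logarithmic vector fields. So $e_i(\log z_a)$ is holomorphic on $O'$ for each coordinate $z_a$ defining a branch of $D$. By (\ref{eq:derivative}), $Q$ is a polynomial in $u$ whose coefficients extend holomorphically to $O'$. They are therefore bounded on $O$. If $Q_l$ is the part of $Q$ of degree $l$, then
\begin{equation}\label{eq:Q}
|Q_l(y,u)|\leq C|u|^l\quad\text{for }y\in O.
\end{equation}

Step 3. We compare $T$ with $Q_l$. Let $x\in M^0\cap M'$, and choose $O$ containing $y=f_k(x)$. Near $x$, the map $f$ is a submersion onto a $p$-dimensional submanifold $S$ through $s=f(x)$, and $y=\iota_k(s)$. Choose coordinates on $M$ and $S$ in which $f$ is a linear projection. The induced map from jets at $x$ to jets of $S$ at $s$ is then the linear surjection $(df)^{\oplus k}$. It follows that the restriction $P_S$ of $P$ to the jets of $S$ at $s$ has no terms of degree less than $l$, and that its part $P_{S,l}$ of degree $l$ satisfies
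\begin{equation}\label{eq:T}
T_x(\xi_1,\dots,\xi_k)=P_{S,l}(df(\xi_1),\dots,df(\xi_k)),\qquad\xi_j\in T_xM.
\end{equation}

By Lemma \ref{lem:contact} and (\ref{eq:derivative}), the jet $\Psi(u)=j_k(\pi\circ\gamma_{y,u})$ lies in $J_kS$ for every $u$. Hence $Q(y,u)=P_S(\Psi(u))$. Again by (\ref{eq:derivative}), $\Psi$ is a polynomial map without constant term, whose linear part is
\[(u_1,\dots,u_k)\mapsto(\Lambda(u_1),\dots,\Lambda(u_k)),\qquad\Lambda(u_j)=\sum_iu_j^i\,d\pi(e_i(y)).\]
Since $P_S$ has no terms of degree less than $l$, the higher order terms of $\Psi$ do not contribute to degree $l$. Thus
\begin{equation}\label{eq:Ql}
Q_l(y,u)=P_{S,l}(\Lambda(u_1),\dots,\Lambda(u_k)).
\end{equation}

For $\xi\in T_xM$, write $df_{k-1}(\xi)=\sum_ia^i(\xi)\,\bar e_i(y)$ in $F_k$, with $a(\xi)\in\Cc^p$. Then $df(\xi)=\Lambda(a(\xi))$. Since $O$ is relatively compact in $O'$, we also have $|a(\xi)|\leq C|df_k||\xi|$. By (\ref{eq:T}) and (\ref{eq:Ql}),
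\[T_x(\xi_1,\dots,\xi_k)=Q_l(y,a(\xi_1),\dots,a(\xi_k)).\]
Now (\ref{eq:Q}) gives $|T_x|\leq C|df_k(x)|^l$. The constant is independent of $x$, because there are only finitely many sets $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Suppose that $f^*P\neq0$. Since $m\geq1$, the map $f$ is not constant. Let $\tau$ be given by Proposition \ref{prop:estimate}, let $\lambda_j$ be as in (\ref{eq:jac}), and let $L$ be the ample line bundle (\ref{eq:ample}). Then
\[\sigma=\tau^{\otimes b_0}\otimes\lambda_1^{\otimes b_1}\otimes\cdots\otimes\lambda_k^{\otimes b_k}:f_k^*L\to\Omega_M^{\otimes N},\qquad N=lb_0+p\sum_{j=1}^kb_j,\]
is nonzero and holomorphic on $M^0$, and $|\sigma|\leq C|df_k|^N$. This contradicts Proposition \ref{prop:Schwarz} for the pair $(X_k,D_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Bloch}}

We deduce the theorem from Theorem \ref{thm:vanishing} by the classical method of jet projections \cite{Blo26,Och77,GG80,Nog81}.

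\begin{proof}[Proof of Theorem \ref{thm:Bloch}]
We write $G$ additively. Let $Z$ be the Zariski closure of $f(M)$; it is irreducible. After dividing $G$ by the identity component of $\Stab(Z)$, we may assume that $\Stab(Z)$ is finite. We must show that $Z$ is a point. Suppose that $\dim Z>0$.

Step 1. Let $(\overline G,H)$ be a log pair with $G=\overline G\setminus H$, and let $\eta_1,\dots,\eta_n$ be a basis of the invariant one-forms on $G$. These forms have logarithmic poles along $H$ \cite{Iit76}. Let $\mu:X\to\overline G$ be a resolution of the closure of $Z$ such that $D=\mu^{-1}H$ is a simple normal crossing divisor. Then $\tilde f=\mu^{-1}\circ f:M\dashrightarrow X$ is meromorphic, omits $D$, and has Zariski dense image.

The jet differentials $d^{j-1}\eta_a$ identify $J_kG$ with $G\times\Cc^{nk}$, and translations act only on the first factor. Their pullbacks to $X$ define a morphism
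\[\Phi_k:J_k(X,D)\to\overline G\times\Cc^{nk}.\]
Let $W_k$ be the closure of its image. Then $W_k\cap J_kG\subset J_kZ$, and the projection $\rho_k:W_k\to\Cc^{nk}$ is projective.

Step 2. We find a jet coming from $M$ which is isolated in its fiber of $\rho_k$. Let $\mathbb B\subset M$ be a coordinate ball on which $\tilde f$ is holomorphic. By the identity theorem, $f(\mathbb B)$ is Zariski dense in $Z$. So there are finitely many points $x_1,\dots,x_r\in\mathbb B$ with
\[\bigcap_{i=1}^r(Z-f(x_i))=\bigcap_{x\in\mathbb B}(Z-f(x))=\Stab(Z).\]
By polynomial approximation and interpolation, there is a holomorphic map $\gamma$ from a connected neighborhood of $[0,1]$ in $\Cc$ to $\mathbb B$ which passes through all the $x_i$. The sets
\[\Sigma_k=\{g\in G\mid j_k(g+f\circ\gamma)\in J_kZ\}\]
form a decreasing sequence of Zariski closed subsets of $G$. If $g$ lies in all of them, then $g+f\circ\gamma$ takes values in $Z$ by analytic continuation, and so $g\in\Stab(Z)$. Hence $\Sigma_k$ is finite for some $k\geq1$. For this $k$, the point
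\[w=\Phi_k(j_k(\tilde f\circ\gamma))=j_k(f\circ\gamma)\]
is isolated in its fiber of $\rho_k$.

Step 3. Let $W_k\xrightarrow{\nu}W'\to\Cc^{nk}$ be the Stein factorization of $\rho_k$. Then $W'$ is affine. By Zariski's main theorem, $\nu$ is an isomorphism over a neighborhood of $\nu(w)$. Let $A$ be an ample line bundle on $\overline G$. The coherent sheaf $\nu_*(A^{-1}|_{W_k})$ is globally generated. Hence $A^{-1}|_{W_k}$ has a section which does not vanish at $w$. Its pullback by $\Phi_k$ is a finite sum
\[\sum_{m\geq0}P_m,\qquad P_m\in H^0(X,E_{k,m}(X,D)\otimes\mu^*A^{-1}).\]
Since $\mu^*A$ is big and $\dim X>0$, we have $P_0=0$. Thus $\tilde f^*P_m\neq0$ for some $m\geq1$.

Write $\mu^*A^b\cong A'\otimes\Oo_X(E)$ with $b\geq1$, $A'$ ample and $E$ effective, and let $s_E$ be the canonical section of $E$. Then $P=s_EP_m^b$ takes values in $A'^{-1}$. Since $\tilde f$ has Zariski dense image, $\tilde f^*P\neq0$. This contradicts Theorem \ref{thm:vanishing}.
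\end{proof}

\subsection{Proof of Theorem \ref{thm:special}}

\begin{thm}[A stronger form of Theorem \ref{thm:special}(1)]\label{thm:dominant}
Let $(X,D)$ be a log pair. If there is a holomorphic map $f:M\to X\setminus D$ of generic rank $\dim X$, then $X\setminus D$ is special.
\end{thm}

\begin{proof}
Suppose that $\phi:X\dashrightarrow Y$ is dominant, that $p=\dim Y>0$, and that the saturation $\mathcal L$ of $\phi^*K_Y$ in $\Omega_X^p(\log D)$ has Iitaka dimension $p$. Replacing $\Cc(Y)$ by its algebraic closure in $\Cc(X)$ does not change $\mathcal L$. So we may assume that $\phi$ has irreducible general fibers. Choose $m\geq1$ and nonzero sections
\[t_0,\dots,t_e\in H^0(X,\mathcal L^m)\subset H^0(X,\Sym^m\Omega_X^p(\log D))\]
whose ratios generate a field of transcendence degree $p$.

Step 1. We claim that $t_j=\phi^*\eta_j$, where $\eta_j$ is a rational $m$-canonical form whose poles have order at most $m$ on every smooth projective model of $Y$.

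Fix such a model. Choose a birational morphism of log pairs $(X',D')\to(X,D)$, with $D'$ the reduced preimage of $D$, such that $\phi':X'\to Y$ is a morphism. The $t_j$ pull back to logarithmic tensors on $(X',D')$. Over a dense open subset of $Y$, the morphism $\phi'$ is log smooth. There $\phi'^*K_Y$ is a subbundle of $\Omega^p_{X'}(\log D')$, so $t_j$ is a regular section of $\phi'^*K_Y^m$. The fibers are projective and connected, and hence $t_j=\phi'^*\eta_j$ for a rational $m$-canonical form $\eta_j$.

Let $\Gamma\subset Y$ be a prime divisor, and let $E\subset X'$ be a prime divisor dominating it. At a general point of $\Gamma=(y_1=0)$, write
\[\eta_j=h\,\zeta^m,\qquad\zeta=\frac{dy_1}{y_1}\wedge dy_2\wedge\cdots\wedge dy_p.\]
The form $\phi'^*\zeta$ has nonzero residue along $E$, and $t_j$ is a regular section of $\Sym^m\Omega_{X'}^p(\log E)$ at the generic point of $E$. Hence $h$ has no pole along $\Gamma$. This proves the claim.

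Step 2. Choose the model $Y$ so that $[\eta_0:\cdots:\eta_e]$ is a morphism and the poles of the $\eta_j$ lie in a simple normal crossing divisor $B$. By Step 1, the $\eta_j$ generate an invertible subsheaf
\[L\subset\Oo_Y(m(K_Y+B)).\]
It is big, since the $\eta_j$ define a generically finite morphism.

The meromorphic map $g=\phi\circ f$ has generic rank $p$, so its image is Zariski dense. Let $M^0$ be a big open subset on which $g$ is holomorphic. Pulling back forms defines a nonzero homomorphism $\sigma:g^*L\to\Omega_M^{\otimes mp}$ on $M^0\setminus g^{-1}B$, with $|\sigma|\leq C|dg|^{mp}$. It sends the generators $\eta_j$ to the tensors $f^*t_j$, which are holomorphic on $M$ because $f$ avoids $D$. Hence $\sigma$ is holomorphic on all of $M^0$. This contradicts Proposition \ref{prop:Schwarz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
(1) Apply Theorem \ref{thm:dominant} to the identity of $U$.

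(2) Let $\alpha:U\to G$ be the quasi-Albanese morphism. By Theorem \ref{thm:Bloch}, the closure of $\alpha(U)$ is a translate of a quasi-abelian subvariety. By the universal property, it equals $G$. Let $Y$ be the normalization of $G$ in the algebraic closure of $\Cc(G)$ in $\Cc(U)$. Then $\alpha$ factors as $U\to Y\to G$, where the first morphism has irreducible general fibers and the second is finite.

We use Kawamata's structure theorem \cite[Theorem 27]{Kaw81}. It states that a normal variety $Y$ which is finite over a quasi-abelian variety has a connected finite \'etale cover $Y'$ that is a fiber bundle, with a quasi-abelian variety as fiber, over a normal variety $W$ with $\overline\kappa(W)=\dim W$.

Let $U'$ be a connected component of $U\times_YY'$. It dominates $W$. It is also finite \'etale over $U$, so it carries a complete K\"ahler metric with nonnegative Ricci curvature, and it is special by (1). Logarithmic pluricanonical forms on a resolution of $W$ pull back to logarithmic tensors on $U'$. Hence $W$ is a point, and $Y'$ is quasi-abelian.

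The finite surjective morphism $Y'\to G$ is then a translate of an isogeny, so it is \'etale. Thus $Y\to G$ is \'etale, and $Y$ is quasi-abelian by \cite[Theorem 4.2]{Fuj}. By the universal property of $\alpha$, the morphism $Y\to G$ has a section. It is therefore an isomorphism.

(3) By \cite[Theorem 1.1]{JL26}, the fundamental group of a special smooth quasi-projective variety is virtually nilpotent of class at most two. So (3) follows from (1).
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:Liouville} and \ref{cor:complexity}}

\begin{proof}[Proof of Corollary \ref{cor:Liouville}]
(1) By Theorem \ref{thm:Bloch}, the Zariski closure of the image of $(u_1,\dots,u_s):M\to(\Cc^*)^s$ is a translate $aT$ of a subtorus. The coordinate characters $\chi_i$ of $T$ satisfy $\sum_ia_i\chi_i=1$. Since distinct characters are linearly independent, some $\chi_i$ is trivial. Then $u_i$ is constant.

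(2) The complement of the hyperplanes is a closed subvariety of $(\Cc^*)^{2n}$. If the map were not constant, this complement would contain a translate of a positive-dimensional subtorus by Theorem \ref{thm:Bloch}. But it contains no nonconstant entire curve \cite{Gre72}.

(3) Let $(X,D)$ be $(H,0)$ or $(\Pp^n,H)$. Brotbek \cite{Bro17} and Brotbek--Deng \cite{BD19}, respectively, prove the hyperbolicity of $X\setminus D$ by establishing the following property. There is an integer $k$ such that, for every $k$-jet in $X\setminus D$ with nonzero first derivative, some global logarithmic jet differential of order $k$, with values in the dual of an ample line bundle, does not vanish on that jet. If $f:M\to X\setminus D$ is not constant, there is a germ $\gamma$ in $M$ with $(f\circ\gamma)'(0)\neq0$. This contradicts Theorem \ref{thm:vanishing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
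Let $\alpha:X\setminus D\to G$ be the quasi-Albanese morphism. The abelian quotient of $G$ has dimension $q(X)$. By the residue sequence (see \cite[Lemma 1.5]{Zhu25}),
\[c(X,D)=\dim X-\dim G+q(X).\]
Let $f:M\to X\setminus D$ have Zariski dense image. Theorem \ref{thm:Bloch}, applied to $\alpha\circ f$, and the universal property show that $\alpha$ is dominant. Hence $\dim G\leq\dim X$, which is the required inequality.

In the second assertion, we may take $f$ to be the identity. If $c(X,D)=0$, then $q(X)=0$ and $\dim G=\dim X$. So $G$ is a torus, and $\alpha$ is birational by Theorem \ref{thm:special}(2).
\end{proof}

\begin{exa}\label{exa}
(1) Let $R$ be Ramanujam's contractible affine surface \cite{Ram71}, which is of log general type. For $n\geq3$, the affine variety $R\times\Cc^{n-2}$ is diffeomorphic to $\mathbb R^{2n}$, has trivial canonical bundle, and has logarithmic Kodaira dimension $-\infty$. It is not special. By Theorem \ref{thm:special}, it carries no complete K\"ahler metric with nonnegative Ricci curvature.

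(2) Ricci curvature cannot be replaced by scalar curvature. If $\Gamma$ is a projective curve of genus two, then $\Gamma\times\Pp^1$ has a K\"ahler metric of positive scalar curvature. It is not special, and its Albanese image is not a translate of an abelian subvariety.
\end{exa}

\end{document}
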